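# The analytic Bergman kernel expansion by repeated division

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rouby, Sjöstrand and Vũ Ngọc proved that the Bergman kernel of a high power of a positive line bundle with real-analytic metric is given by a classical analytic symbol, up to an exponentially small error. We give a short elementary proof. The coefficients are obtained by iterating one explicit operator, which divides in one group of variables and takes a divergence in another. By the Schwarz lemma, division causes no loss of domain, and the factorial bound follows at once. The same iteration gives the reproducing property by a telescoping sum. We also recover the theorem on $\mathbb C^n$ and the equivalence of the Bergman and Weyl quantizations.

## 1. Introduction

### 1.1 The theorem

We treat two cases together. Lebesgue measure is denoted by $\lambda$, and $h=1/k$.

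* **Compact case.** $X$ is a compact complex manifold of dimension $n$ with a positive real-analytic volume form $\nu$. The holomorphic line bundles $L$ and $E$ have real-analytic Hermitian metrics, that of $L$ has positive curvature, and $k\ge1$ is an integer.
* **Euclidean case.** $X=\mathbb C^n$, $\nu=\lambda$, and the bundles are trivial with weight $e^{-k\varphi}$, where $k\ge 1$ is real. The Levi form of $\varphi$ is bounded below by a positive constant. Moreover $\varphi(x)=\psi(x,\bar x)$, where $\psi(x,w)$ is holomorphic, with bounded second derivatives, on a tube $|w-\bar x|<\tau$.

Let $\Pi_k$ be the orthogonal projection of $L^2(X,L^k\otimes E)$ onto the holomorphic sections, and let $|K_k|(x,y)$ be the pointwise norm of its kernel. In a chart with holomorphic frames $s_L,s_E$, write
$$|s_L|^2=e^{-\varphi},\qquad |s_E|^2\,d\nu=\rho\,d\lambda .$$
In these frames the kernel is $K_k(x,y)=\sum_i u_i(x)\overline{u_i(y)}$, where $(u_i)$ is an orthonormal basis of holomorphic sections. Let $\psi$ and $\tilde\rho$ be the holomorphic functions near the antidiagonal with $\psi(x,\bar x)=\varphi(x)$ and $\tilde\rho(x,\bar x)=\rho(x)$.

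A *classical analytic symbol*, or simply a *symbol*, is a family $a=a(\,\cdot\,;k)$ of holomorphic functions on a fixed open set for which there are holomorphic $a_j$ and constants $C,A$ with
$$|a_j|\le CA^jj!,\qquad \Big|a-\sum_{j<N}a_jh^j\Big|\le C(ANh)^N\qquad\text{for all }j,N\ge0 .$$
We then write $a\sim\sum a_jh^j$. Throughout, $C$ and $c$ are positive constants independent of $k$.

**Theorem A** ([RSV, Theorems 6.1 and 5.5]). *In both cases the following hold.*

*(a) For every $\eta>0$ there are $C,c$ such that $|K_k|(x,y)\le Ce^{-ck}$ whenever $\operatorname{dist}(x,y)\ge\eta$.*

*(b) Every point of $X$ lies in a coordinate ball $U$ for which there is a symbol $a$ on $\{(x,\bar y):x,y\in U\}$ with*
$$e^{-k(\varphi(x)+\varphi(y))/2}\,\Big|K_k(x,y)-\Big(\frac k\pi\Big)^ne^{k\psi(x,\bar y)}a(x,\bar y;k)\Big|\le Ce^{-ck},\qquad x,y\in U. \tag{1}$$
*The constants can be chosen independent of the point. In the Euclidean case, one symbol on a tube around the antidiagonal serves for all points.*

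In the notation of [RSV], $\varphi=2\Phi$, our $\psi$ is twice theirs, and the amplitude is normalized differently. The bound $|a_j|\le CA^jj!$ had been conjectured by Zelditch.

### 1.2 Earlier proofs

For smooth metrics, the expansion on the diagonal is due to Catlin [Ca] and Zelditch [Ze]. Berman, Berndtsson and Sjöstrand [BBS] gave a direct local construction modulo $O(k^{-N})$. For analytic metrics, Hezari, Lu and Xu [HLX] estimated the recursion of [BBS]. They obtained $|a_j|\le C^{j+1}j!^2$ and an error $O(e^{-c\sqrt k})$.

I know five proofs of the sharp result.

* Rouby, Sjöstrand and Vũ Ngọc [RSV] compose and invert analytic Fourier integral operators, using the theory of [Sj].
* Deleporte [Del] builds a calculus of Toeplitz operators with specially designed analytic symbol norms.
* Charles [Ch] starts from the smooth Berezin–Toeplitz calculus and estimates the bidifferential operators given by Laplace's method. He then bounds $a_j$ as a sum of $2^{j-1}$ compositions. The exponential remainder is a further step, through an algebra of analytic kernels.
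* Hezari and Xu [HX] start from the expansion of [BBS], derive a recursion of Charles by stationary phase, and estimate all derivatives of the coefficients by induction.
* Deleporte, Hitrik and Sjöstrand [DHS] invert one elliptic analytic Fourier integral operator by a theorem of [Sj]. They prove the reproducing property by a contour deformation in $\mathbb C^{4n}$ and a $\bar\partial$ argument.

The last three were written as simplifications, and they are the simplest proofs known to me.

### 1.3 What is new

The theorem is known; the contribution is the proof. We exhibit an explicit operator $T$ and an explicit function $f_0(x,z,w)$ such that
$$a_j(x,w)=(T^jf_0)(x,0,w).$$
Each application of $T$ costs exactly one Cauchy estimate, which gives the factorial bound. The error after $N$ terms is exactly a divergence plus a multiple of $h^NT^Nf_0$, so the same bound gives the exponential remainder. Both facts come from Lemma 1, whose proof takes a few lines. To my knowledge, this formula and this argument are new.

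The proof uses no stationary phase expansion, no symbolic calculus, no inversion theorem for elliptic operators and no combinatorial estimates. It does not assume the smooth expansion.

The surrounding framework is that of [BBS], which draws on [Sj]. It consists of the contour formula of Lemma 2, the idea that divergences are negligible, and the passage from local to global. We prove all of these below. Cauchy estimates on nested domains are a classical device, used for this problem in [Ch]. We depart from [BBS] and [HLX] in solving the divergence equation directly, instead of transforming it by an infinite-order differential operator.

Sections 2–4 prove Theorem A. Section 5, which is not needed for Theorem A, deduces the other principal result of [RSV], their Theorem 3.1, from the same lemma.

### 1.4 Three standard facts

**The $L^2$ estimate** ([Hö]; [Dem, Chapter VIII]). In both cases, for large $k$, every smooth compactly supported section $v$ satisfies
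$$\|v-\Pi_kv\|^2\le Ck^{-1}\|\bar\partial v\|^2. \tag{2}$$
This is the only non-elementary result we quote. It holds for smooth metrics and does not involve analyticity.

**The sub-mean inequality.** Fix a small $\beta>0$. If $u$ is holomorphic on the coordinate ball $B(y,\beta/k)$, then
$$|u(y)|^2e^{-k\varphi(y)}\le Ck^{2n}\int_{B(y,\beta/k)}|u|^2e^{-k\varphi}\rho\,d\lambda. \tag{3}$$
Indeed, $|u|^2$ is subharmonic, and $k\varphi$ has bounded oscillation on this ball. The constant is locally uniform in $y$.

**Truncation.** If $|a_j|\le CA^jj!$ and $0<\varepsilon\le1/(2A)$, then $a=\sum_{j<\varepsilon k}a_jh^j$ is a symbol with $a\sim\sum a_jh^j$.

To see this, put $t_j=A^jj!\,h^j$. If $N\le j<\varepsilon k$, then $t_j\le2^{N-j}t_N\le 2^{N-j}(Nh/\varepsilon)^N$. If $\varepsilon k\le j<N$, then $t_j\le(ANh)^j\le2^{-j}(Nh/\varepsilon)^N$. Hence $|a-\sum_{j<N}a_jh^j|\le2C(Nh/\varepsilon)^N$ for every $N$.

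## 2. The division lemma

Let $P_s\subset\mathbb C^n$ be the open polydisc of radius $s$ centred at $0$, and write $z\cdot\xi=\sum z_i\xi_i$. Fix $r>0$. For $f(x,z,w)$ holomorphic on $P_r^3$ and $0<s\le r$, put
$$\|f\|_s=\sup_{P_r\times P_r\times P_s}|f| .$$
Only the domain of $w$ depends on $s$. Define $Qf=(Q_1f,\dots,Q_nf)$ by
$$Q_if=\frac{f(x,(z_1,\dots,z_i,0,\dots,0),w)-f(x,(z_1,\dots,z_{i-1},0,\dots,0),w)}{z_i}.$$
These functions are holomorphic on $P_r^3$, and $f=f|_{z=0}+z\cdot Qf$.

Let $\theta:P_r^3\to\mathbb C^n$ and $\mu:P_r^3\to\mathbb C$ be holomorphic, and let $M=(\partial\theta_i/\partial w_j)_{i,j}$. Assume that $M^{-1}$, $\mu$ and $\mu^{-1}$ exist and are bounded. Define
$$Vf=\mu M^{-1}Qf,\qquad Tf=\mu^{-1}\operatorname{div}_w(Vf).$$

**Lemma 1.** *There is a constant $A$, depending only on $n$, $r$ and these bounds, such that*
$$\|Vf\|_s\le A\|f\|_s,\qquad \|T^jf\|_{r/2}\le A^jj!\,\|f\|_r\quad(j\ge0). \tag{4}$$
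*Moreover,*
$$e^{-kz\cdot\theta}\mu\,\big(f|_{z=0}-f+hTf\big)=h\operatorname{div}_w\big(e^{-kz\cdot\theta}\,Vf\big). \tag{5}$$

*Proof.* For $w\in P_s$, the numerator of $Q_if$ is bounded by $2\|f\|_s$ and vanishes at $z_i=0$. The Schwarz lemma in $z_i$ gives
$$\|Q_if\|_s\le\frac2r\|f\|_s ,$$
with the same domain on both sides. This proves the bound on $V$.

Cauchy's inequality in $w$ now gives $\|Tf\|_{s-\sigma}\le C\sigma^{-1}\|f\|_s$ for $0<\sigma<s\le r$. Applying this $j$ times with $\sigma=r/(2j)$, we get
$$\|T^jf\|_{r/2}\le(2Cj/r)^j\|f\|_r\le(2eC/r)^j\,j!\,\|f\|_r .$$

Finally, by the product rule, the right side of (5) is $e^{-kz\cdot\theta}(h\mu Tf-z\cdot MVf)$. Since $z\cdot MVf=\mu\,z\cdot Qf=\mu(f-f|_{z=0})$, this proves (5). ∎

Estimating $Q$ as a derivative, by Cauchy's inequality, would give $j!^2$ in place of $j!$.

## 3. The local reproducing formula

### 3.1 Notation

Centre the chart at the given point. The Levi matrix $H=\psi''_{xw}(0,0)$ satisfies $H\ge4\gamma\,\mathrm{Id}$ for some $\gamma>0$. Choose $r$ so small that $\psi$ and $\tilde\rho$ are holomorphic near the closure of $P_{2r}^2$, and that on this set
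$$\|\psi''_{xw}-H\|\le2\gamma,\qquad |\tilde\rho-\rho(0)|\le\rho(0)/2 .$$
From now on $y=x+z$. On $P_r^3$ put
$$\theta(x,z,w)=\int_0^1\partial_x\psi(x+tz,w)\,dt,\qquad \mu(x,z,w)=\tilde\rho(x+z,w).$$
Then $z\cdot\theta=\psi(y,w)-\psi(x,w)$. The matrix $M$ is an average of values of $\psi''_{xw}$, so $\|M^{-1}\|\le1/(2\gamma)$ and Lemma 1 applies.

Since $\varphi$ is real, $\overline{\psi(x,\bar y)}=\psi(y,\bar x)$. Hence, for $x,y\in P_r$,
$$\begin{aligned}D(x,y)&:=\varphi(x)+\varphi(y)-2\operatorname{Re}\psi(x,\bar y)\\&=\int_0^1\!\!\int_0^1z\cdot\psi''_{xw}(x+sz,\bar x+t\bar z)\,\bar z\;ds\,dt\ \ge\ 2\gamma|z|^2 .\end{aligned} \tag{6}$$

Fix $0<\delta\le r/10$ and let $U=B(0,\delta)$. Let $\chi$ be a smooth radial function with $0\le\chi\le1$, equal to $1$ for $|z|\le3\delta$ and compactly supported in $|z|<4\delta$. For $x\in U$ and $u$ holomorphic on $B(0,5\delta)$, put
$$I[f]u(x)=\Big(\frac k\pi\Big)^n\int\chi(z)\,e^{k(\psi(x,\bar y)-\varphi(y))}f(x,z,\bar y)\,u(y)\,d\lambda(z).$$
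Call a quantity *negligible* if, for large $k$ and uniformly in $x\in U$ and $u$, its modulus is at most
$$Ce^{-ck}\,e^{k\varphi(x)/2}\Big(\int_{B(0,5\delta)}|u|^2e^{-k\varphi}\rho\,d\lambda\Big)^{1/2}.$$
We write $\equiv$ for equality up to a negligible quantity.

For fixed $x$ and $0\le t\le1$, define
$$\xi^0(z)=\partial\varphi(x)+R\bar z,\qquad \xi^1(z)=\theta(x,z,\bar y),\qquad \xi^t=(1-t)\xi^0+t\xi^1 ,$$
where $\partial\varphi=(\partial\varphi/\partial x_i)_i$. The exponential in $I[f]$ is $e^{-kz\cdot\xi^1}$. If the constant $R$ is large enough, then
$$\operatorname{Re}\,z\cdot\xi^t(z)\ge\tfrac12\big(\varphi(y)-\varphi(x)\big)+\gamma|z|^2\qquad(|z|\le4\delta). \tag{7}$$
For $t=1$ this is (6), for $t=0$ it is Taylor's formula, and the left side is affine in $t$.

By (7) and the Cauchy–Schwarz inequality,
$$k^n\int_{|z|<4\delta}\big|e^{-kz\cdot\xi^t}\,u(y)\,G\big|\,d\lambda(z)\equiv0 \tag{8}$$
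uniformly in $t$, in each of two situations:

* $G=O(e^{-ck})$;
* $G=O(1)$, and $G$ vanishes for $|z|<3\delta$.

### 3.2 A first reproducing formula

**Lemma 2** (cf. [BBS, §2]). *We have $u(x)\equiv I[\det M]u(x)$.*

*Proof.* The form
$$\Omega=\Big(\frac k\pi\Big)^ne^{-kz\cdot\xi}\,u(x+z)\bigwedge_{j=1}^n\Big(\frac i2\,dz_j\wedge d\xi_j\Big)$$
is holomorphic of type $(2n,0)$ in $(z,\xi)\in\mathbb C^{2n}$, so it is closed. The integral of $\chi\Omega$ over the graph of $\xi^t$ is
$$J_t=\Big(\frac k\pi\Big)^n\int\chi(z)\,e^{-kz\cdot\xi^t}u(y)\det\Big(\frac{\partial\xi^t}{\partial\bar z}\Big)\,d\lambda(z).$$
In particular, $J_1=I[\det M]u(x)$.

By Stokes' formula, $J_1-J_0$ is, up to sign, the integral of $d\chi\wedge\Omega$ over the chain $(t,z)\mapsto(z,\xi^t(z))$. This map is independent of $k$ and has bounded derivatives, and $d\chi=0$ for $|z|<3\delta$. So $J_1\equiv J_0$ by (8).

Finally, $e^{-kz\cdot\partial\varphi(x)}u(x+z)$ is holomorphic in $z$. The mean value property gives
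$$J_0=u(x)\Big(\frac{kR}\pi\Big)^n\int\chi(z)\,e^{-kR|z|^2}d\lambda(z)=\big(1+O(e^{-ck})\big)u(x).$$
Thus $J_0\equiv u(x)$ by (3). ∎

### 3.3 The amplitude

We now replace $\det M$ by $\mu a$, with $a$ independent of $z$. Define
$$f_j=T^j\Big(\frac{\det M}{\mu}\Big),\qquad a_j(x,w)=f_j(x,0,w),\qquad a=\sum_{j<\varepsilon k}a_jh^j, \tag{9}$$
where $0<\varepsilon\le1/(4A)$ is fixed. By (4), $\|f_j\|_{r/2}\le CA^jj!$. So $a$ is a symbol on $P_r\times P_{r/2}$.

**Proposition 3.** *We have $u(x)\equiv I[\mu a]u(x)$.*

*Proof.* Let $k\ge1/\varepsilon$ and $N=\lceil\varepsilon k\rceil$, so that $N\le2\varepsilon k$. Then
$$h^j\|f_j\|_{r/2}\le C(Ajh)^j\le C2^{-j}\qquad(0\le j\le N).$$
Hence, on $P_r\times P_r\times P_{r/2}$,
$$h^Nf_N=O(e^{-ck}),\qquad Z:=\sum_{j<N}h^{j+1}Vf_j=O(1).$$
Apply (5) to $h^jf_j$ and sum over $j<N$. The sum telescopes to
$$e^{-kz\cdot\theta}\big(\mu a-\det M+h^N\mu f_N\big)=\operatorname{div}_w\big(e^{-kz\cdot\theta}Z\big). \tag{10}$$

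Set $w=\bar y=\bar x+\bar z$. All functions in (10) are holomorphic in $(z,w)$, so $\partial/\partial w_j$ becomes $\partial/\partial\bar z_j$. Multiply by $(k/\pi)^n\chi(z)u(x+z)$ and integrate by parts. Since $u$ is holomorphic, only $\chi$ is differentiated:
$$I\big[\mu a-\det M+h^N\mu f_N\big]u(x)=-\Big(\frac k\pi\Big)^n\int e^{-kz\cdot\xi^1}u(y)\sum_j\frac{\partial\chi}{\partial\bar z_j}\,Z_j(x,z,\bar y)\,d\lambda(z).$$
By (8), both the right side and $I[h^N\mu f_N]u(x)$ are negligible. Lemma 2 finishes the proof. ∎

## 4. Proof of Theorem A

Let $\tilde K(x,y)=(k/\pi)^ne^{k\psi(x,\bar y)}a(x,\bar y;k)$, and fix $x\in U$.

Let $\kappa_x$ be the holomorphic section such that $\langle u,\kappa_x\rangle=e^{-k\varphi(x)/2}u(x)$ for all holomorphic $L^2$ sections $u$. In our frames, $\kappa_x(y)=e^{-k\varphi(x)/2}\,\overline{K_k(x,y)}$. We compare it with the smooth section
$$v_x(y)=e^{-k\varphi(x)/2}\,\chi(y-x)\,\overline{\tilde K(x,y)},$$
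extended by zero to $X$.

Since $\mu(x,z,\bar y)=\rho(y)$, we have $\langle u,v_x\rangle=e^{-k\varphi(x)/2}I[\mu a]u(x)$. Proposition 3 therefore gives $|\langle u,\kappa_x-v_x\rangle|\le Ce^{-ck}\|u\|$ for all holomorphic $L^2$ sections $u$. Equivalently,
$$\|\kappa_x-\Pi_kv_x\|\le Ce^{-ck}.$$

The function $\overline{\tilde K(x,y)}$ is holomorphic in $y$, so in $\bar\partial v_x$ only $\chi$ is differentiated. By (6), the pointwise norms of $v_x$ and $\bar\partial v_x$ are at most $Ck^ne^{-k\gamma|y-x|^2}$. Also $\bar\partial v_x=0$ for $|y-x|<3\delta$. Thus $\|\bar\partial v_x\|\le Ce^{-ck}$, and (2) gives $\|v_x-\Pi_kv_x\|\le Ce^{-ck}$. We conclude that
$$\|\kappa_x-v_x\|\le Ce^{-ck}\qquad(x\in U). \tag{11}$$
This was proved for large $k$. It extends to all $k\ge1$ on enlarging $C$, because $\|v_x\|\le Ck^n$ and, by (3), $\|\kappa_x\|\le Ck^n$.

**Part (b).** If $y\in U$, then $\kappa_x-v_x$ is holomorphic on $B(y,\delta/k)$. So (3) and (11) give (1).

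**Part (a).** Outside the $\eta/2$-neighbourhood of $x$, the section $v_x$ has exponentially small $L^2$ norm. By (11), so does $\kappa_x$. If $\operatorname{dist}(x,y)\ge\eta$, then (3), applied in a chart around $y$, shows that the pointwise norm of $\kappa_x(y)$ is $O(e^{-ck})$. This norm, multiplied by the bounded factor $|s_E(x)|$, is $|K_k|(x,y)$.

**Uniformity.** In the compact case, finitely many balls $U$ cover $X$.

In the Euclidean case, translate the given point to $0$ and subtract from $\varphi$ its affine Taylor polynomial. This is a change of holomorphic frame, and it alters neither $M$ nor the left side of (1). The hypotheses and Cauchy's inequalities now bound $\psi$ and its derivatives on a fixed polydisc, independently of the point. So $\gamma,r,R,\delta,A,\varepsilon$ and all other constants, including that in (3), can be chosen independent of the point.

By (9), $a_j(x,w)$ is determined by the germ of $\psi''_{xw}$ at $(x,w)$, through a translation-invariant formula. The local symbols therefore agree on overlaps and define one symbol on the tube $|w-\bar x|<2\delta$. ∎

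**Example.** On $\mathbb{CP}^1$ take $\psi=\log(1+xw)$ and $\tilde\rho=(1+xw)^{-2}$. Then
$$M=\frac1{(1+xw)(1+yw)},\qquad f_0=\frac{1+yw}{1+xw},\qquad Vf_0=\frac w{1+yw}.$$
Hence $f_1=1$ and $f_2=0$. Formula (9) gives $a=1+1/k$ for large $k$, which yields the exact kernel $\frac{k+1}\pi(1+x\bar y)^k$.

## 5. The equivalence of quantizations

This section is local. Let $\varphi$ be real-analytic and strictly plurisubharmonic near $0$. We keep the notation of Section 3, with $\rho=\mu=1$, and put $p=\partial\varphi(0)$. For a symbol $g(x,z,\xi)$ near $(0,0,p)$, let
$$W[g]u(x)=\Big(\frac{kR}\pi\Big)^n\int\chi(z)\,e^{-kz\cdot\xi^0}g(x,z,\xi^0)\,u(y)\,d\lambda(z).$$
For symbols $a(x,w)$ near $(0,0)$ and $b(x,\xi)$ near $(0,p)$, define
$$\operatorname{Brg}(a)=I\big[a(x,w)\det\psi''_{xw}(x,w)\big],\qquad \operatorname{Weyl}(b)=W\big[b(x+z/2,\xi)\big].$$
For two such operators, write $S\equiv S'$ if $Su(x)\equiv S'u(x)$ for every sufficiently small $\delta$.

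These are the Brg and complex Weyl quantizations of [RSV], whose fibre variable is $\xi/i$. There the cutoff is sharp, and the output is made holomorphic by an exponentially small correction. By (7), these conventions change the operators only by exponentially small terms.

The equivalence relation in [RSV] asks for an $L^2$ bound in $x$ near $0$, so it follows from ours. Conversely, by (3) it implies the pointwise bound for $x$ near $0$, which is all that the uniqueness proof below uses.

**Theorem B** ([RSV, Theorem 3.1]). *For every symbol $a$ there is a symbol $b$ with $\operatorname{Brg}(a)\equiv\operatorname{Weyl}(b)$, and for every $b$ there is such an $a$. Each of the formal series $\sum a_jh^j$ and $\sum b_jh^j$ determines the other.*

*Proof.* **Changing the contour.** For small $\delta$, all the contours $\xi^t$ lie in the domain of $g$. The Stokes argument of Lemma 2, applied to $g\Omega$, gives
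$$W[g]\equiv I\big[g(x,z,\theta)\det M\big]. \tag{12}$$
The map $(x,z,w)\mapsto(x,z,\theta)$ is biholomorphic near $0$. So every symbol $F(x,z,w)$ near $0$ has the form $g(x,z,\theta)\det M$ for some symbol $g$.

**Removing $z$.** Let $F\sim\sum F_jh^j$ be a symbol on $P_r^3$, shrinking $r$ if necessary. Put
$$f_j=\sum_{l\le j}T^{j-l}F_l,\qquad\text{so that}\qquad f_{j+1}=Tf_j+F_{j+1}.$$
By (4) and $(j-l)!\,l!\le j!$, we have $\|f_j\|_{r/2}\le CA_1^jj!$ for some $A_1$. Take $\varepsilon$ small and $N=\lceil\varepsilon k\rceil$. Then
$$F^\flat=\sum_{j<N}h^jf_j|_{z=0}$$
is a symbol independent of $z$. Summing (5) as before gives
$$e^{-kz\cdot\theta}\Big(F^\flat-\sum_{j\le N}h^jF_j+h^Nf_N\Big)=\operatorname{div}_w\big(e^{-kz\cdot\theta}Z\big),\qquad Z=O(1). \tag{13}$$
The bracket equals $F^\flat-F+O(e^{-ck})$. The integration by parts in Proposition 3 now gives $I[F]\equiv I[F^\flat]$.

**From $b$ to $a$.** Take $F=b(x+z/2,\theta)\det M$. By (12), $\operatorname{Weyl}(b)\equiv I[F]\equiv I[F^\flat]$. So $a=F^\flat/\det\psi''_{xw}$ works.

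**From $a$ to $b$.** By (12), $\operatorname{Brg}(a)\equiv W[g]$ for some symbol $g$. Identity (13) holds for any $\theta$ allowed in Lemma 1. Call its first variable $q$, and apply it with
$$\theta(q,z,w)=p+w,\qquad F(q,z,w)=g(q-z/2,\,z,\,p+w).$$
Evaluate at $q=x+z/2$ and $w=\xi^0(z)-p$. Since $q$ is holomorphic in $z$, the derivative $\partial/\partial w_j$ becomes $R^{-1}\partial/\partial\bar z_j$. Integration by parts and (8) give $W[g]\equiv\operatorname{Weyl}(b)$, where $b(q,\xi)=F^\flat(q,\xi-p)$.

**Uniqueness.** A symbol whose formal series vanishes is $O(e^{-ck})$, so its operator is negligible by (8). By linearity, it remains to prove the converse for each quantization.

Suppose that $\operatorname{Brg}(a)\equiv0$, and that $a_m$ is the first nonzero coefficient of $a$. For fixed $x$ near $0$, test on $u(y)=e^{k(\psi(y,\bar x)-\varphi(x)/2)}$, whose norm is bounded by (6). This gives
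$$O(e^{-ck})=\Big(\frac k\pi\Big)^n\int\chi(z)\,e^{-kD(x,y)}\,\big(a\det\psi''_{xw}\big)(x,\bar y)\,d\lambda(z)=h^m\big(a_m(x,\bar x)+o(1)\big).$$
The last equality follows from (6), the substitution $z=\sqrt h\,\zeta$ and dominated convergence. Thus $a_m(x,\bar x)=0$ for all $x$ near $0$. Hence $a_m=0$, a contradiction.

Suppose finally that $\operatorname{Weyl}(b)\equiv0$, and that $b_m$ is the first nonzero coefficient of $b$. The symbol $a$ constructed from $b$ above satisfies $\operatorname{Brg}(a)\equiv0$ and
$$a_m(x,w)=b_m\big(x,\partial_x\psi(x,w)\big).$$
This is not identically zero, because $(x,w)\mapsto(x,\partial_x\psi(x,w))$ is locally biholomorphic. That contradicts the previous paragraph. ∎
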